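\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\bar\Phi}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A logarithm away from Cauchy:\\ exact quantile inequalities under every Gaussian dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pillai and Meng (2016) found averages of dependent Cauchy variables whose law ignores the dependence, and asked whether heavy tails overwhelm dependence more generally. The heavy-tailed combination tests now in wide use rest on asymptotic versions of this idea. We prove exact ones. Let $X\sim\mathrm N(0,\Sigma)$, where $\Sigma$ is an \emph{arbitrary} $m\times m$ correlation matrix, let $w_j\ge0$ sum to one, and put $s(x)=\int_0^x dy/\varphi(y)$. The variables $s(X_j)$ have no mean, and their tails are lighter than Cauchy by only a logarithm. Nevertheless,
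\[
\PP\Big\{\sum_{j=1}^m w_js(X_j)>s(z)\Big\}\le 1-\Phi(z)\qquad\text{for all } z\ge0 .
\]
This gives a heavy-tailed combination test that is valid, without any correction, for every $m$, every $\Sigma$ and every level up to $1/2$. More generally, we determine all symmetric laws whose upper quantiles are subadditive under every Gaussian copula, and the law of $s(X_1)$ is the heaviest of them. In the opposite direction, the harmonic mean of $z$-test or chi-squared $p$-values is stochastically no larger than a uniform variable, whatever the correlations. Finally, Pareto losses under Gaussian copulas obey a dimension-free dichotomy. With infinite mean, their quantiles are superadditive at every level. With finite mean, they are subadditive beyond an explicit level that depends only on the tail index.
\end{abstract}

\section{Heavy Tails or Correlation: Which One Wins?}

Anyone who has pooled several tests computed from the same data knows the predicament. Each $z$-score has a known null law, but their correlations are unknown. One remedy is to average the scores, because the average has variance at most one. This is safe but feeble, since a single enormous score is diluted by all the others. The modern remedy is to stretch each score into a heavy-tailed variable before averaging, so that it can speak for itself. \emph{How far can we stretch before safety is lost?}

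There is a good reason to hope that we can go as far as Cauchy. Proving a conjecture of Drton and Xiao \cite{DX}, Pillai and Meng \cite{PM} showed that a convex combination of the ratios $X_j/Y_j$ is standard Cauchy when $X$ and $Y$ are independent centered normal vectors with the same covariance. They speculated that heavy marginal tails can overwhelm dependence, and wondered whether their identity was an accident or part of something general. The question is raised again in \cite{LMP}. The Cauchy combination test \cite{LX} and the harmonic mean $p$-value \cite{Wilson} put the speculation to work on a single vector of $z$-scores. In that setting, however, the insensitivity to correlation is known as a limit statement, in which the level tends to zero and the dimension or the correlations are restricted. We ask what is true exactly, for all dimensions and all correlations at once.

Throughout, $X=(X_1,\dots,X_m)\sim\mathrm N(0,\Sigma)$, where $\Sigma$ is a correlation matrix, possibly singular. The weights $w_j\ge0$ sum to one. We write $N$ for a standard normal variable, $\varphi$ and $\Phi$ for its density and distribution function, $\bP=1-\Phi$, and $z_\alpha=\bP^{-1}(\alpha)$. The upper $\alpha$-quantile of a random variable $\xi$ is
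\[
q_\alpha(\xi)=\inf\{t:\PP(\xi>t)\le\alpha\},
\]
so that $q_\alpha(\xi)\le t$ if and only if $\PP(\xi>t)\le\alpha$. Our subject is the inequality
\begin{equation}\label{eq:sub}
q_\alpha(\xi_1+\dots+\xi_m)\le q_\alpha(\xi_1)+\dots+q_\alpha(\xi_m).
\end{equation}
To a statistician it says that an average may be referred to the null law of a single term. To a risk manager it says that Value-at-Risk is subadditive. The Pillai--Meng theorem says that \eqref{eq:sub} is an equality at every level when $\xi_j=w_jX_j/Y_j$.

For $\xi_j=\psi_j(X_j)$, the answer is governed by the function
\begin{equation}\label{eq:s}
s(x)=\int_0^x\frac{dy}{\varphi(y)}=\pi\,\mathrm{erfi}(x/\sqrt2).
\end{equation}
From $s(x)\sim1/\{x\varphi(x)\}$ and $\bP(x)\sim\varphi(x)/x$ we get
\[
\PP\{s(N)>t\}\sim\frac1{2t\log t}\qquad(t\to\infty).
\]
Thus $s(N)$, like a Cauchy variable, has no mean. Let $\cC$ be the class of odd nondecreasing functions $\psi:\R\to\R$ for which $\psi\circ s^{-1}$ is concave on $[0,\infty)$. For differentiable $\psi$, the concavity means that $\varphi\psi'$ is nonincreasing on $[0,\infty)$.

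\begin{theorem}\label{thm:main}
\textup{(a)} Let $\psi_1,\dots,\psi_m\in\cC$ and $\xi_j=\psi_j(X_j)$. Then \eqref{eq:sub} holds for every $\Sigma$ and every $\alpha\in(0,1/2)$. Equivalently,
\begin{equation}\label{eq:main}
\PP\Big\{\sum_{j=1}^m\psi_j(X_j)>\sum_{j=1}^m\psi_j(z)\Big\}\le\bP(z),\qquad z\ge0 .
\end{equation}
\textup{(b)} Conversely, let $\psi:\R\to\R$ be odd and nondecreasing. If $\xi_j=\psi(X_j)$ satisfies \eqref{eq:sub} for all $m$, all $\Sigma$ and all $\alpha\in(0,1/2)$, then $\psi\in\cC$.
\end{theorem}

Every symmetric law is the law of $\psi(N)$ for some odd nondecreasing $\psi$, so this is a complete answer for symmetric marginals. We may stretch as far as $s$, and no further.

One logarithm later, for one-sided tails, the inequality reverses, again for all correlations. Call $p_1,\dots,p_m$ \emph{jointly Gaussian $p$-values} if each is either $\bP(X_j)$ with $X_j\sim\mathrm N(0,1)$, or the upper-tail chi-squared $p$-value of $|Z_j|^2$ with $Z_j\sim\mathrm N(0,I_{k_j})$, and all the underlying normal variables are jointly normal. Taking $k_j=1$ gives the two-sided $z$-test.

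\begin{theorem}\label{thm:super}
Let $p_1,\dots,p_m$ be jointly Gaussian $p$-values, and let $\xi_j=\kappa_j(1/p_j)$, where each $\kappa_j:[1,\infty)\to\R$ is nondecreasing and convex. Then
\[
q_\alpha(\xi_1+\dots+\xi_m)\ge q_\alpha(\xi_1)+\dots+q_\alpha(\xi_m)\qquad\text{for every }\alpha\in(0,1).
\]
\end{theorem}

The exponent in $1/p_j$ cannot be lowered at all. For any smaller exponent the direction of \eqref{eq:sub} returns, on a range of levels that does not depend on $m$ or $\Sigma$.

\begin{theorem}\label{thm:pareto}
For $\theta\in(0,1)$, consider $\xi_j=\kappa_j\{\bP(X_j)^{-\theta}\}$, where each $\kappa_j:(1,\infty)\to\R$ is nondecreasing and concave. Let $\alpha_\theta$ be the supremum of those $a\in[0,1)$ such that \eqref{eq:sub} holds for all $0<\alpha\le a$, all $m$, all $\Sigma$ and all such $\kappa_j$. Then $\alpha_\theta>0$, and
\[
\log(1/\alpha_\theta)\sim\frac1{1-\theta}\qquad\text{as }\theta\uparrow1 .
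\]
For $\theta=1/2$, \eqref{eq:sub} holds whenever $\alpha\le0.005$.
\end{theorem}

So the correlation-free behavior noticed in \cite{PM} is not isolated, although for Gaussian copulas it takes the form of inequalities. The proofs also show why tails near Cauchy's are special. The identity $s'\varphi\equiv1$ drives Theorem~\ref{thm:main}, and $p\cdot(1/p)\equiv1$ drives Theorem~\ref{thm:super}. In each case the heavy tail cancels the Gaussian weight along the lines in one direction. What remains does not depend on the direction, and so it cannot see the angles between directions, which are all that $\Sigma$ records.

\section{Applications and prior work.}

Theorem~\ref{thm:main} suggests combining $z$-scores by the \emph{erfi mean}
\[
M(x)=s^{-1}\Big\{\sum_{j=1}^m w_js(x_j)\Big\},
\]
and reading the result as if it were a single $z$-score.

\begin{corollary}\label{cor:test}
Let $Z\sim\mathrm N(\mu,\Gamma)$ in $\R^m$, where $\Gamma_{jj}\le1$ for all $j$, and let $\alpha,\beta\in(0,1/2)$.
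\begin{enumerate}
\item[\textup{(i)}] If all $\mu_j\le0$, then $\PP\{M(Z)>z_\alpha\}\le\alpha$. Equality holds when the $Z_j$ all equal one standard normal variable.
\item[\textup{(ii)}] If all $\mu_j\ge0$, $w_1>0$ and $\mu_1\ge z_\beta+s^{-1}[\{s(z_\alpha)+s(z_\beta)\}/w_1]$, then $\PP\{M(Z)>z_\alpha\}\ge1-2\beta$.
\item[\textup{(iii)}] Let $\psi$ be odd, continuous and strictly increasing, and put $M_\psi(x)=\psi^{-1}\{\sum_jw_j\psi(x_j)\}$. If $M_\psi$ satisfies \textup{(i)} for all $m$, $w$, $\Gamma$ and $\alpha$, then $M_\psi\le M$ on $[0,\infty)^m$.
\end{enumerate}
\end{corollary}

\begin{proof}
Write $Z_j=\mu_j+\sigma_jX_j$ with $0\le\sigma_j\le1$. The function $\psi_j(x)=w_js(\sigma_jx)$ is in $\cC$, because $\varphi\psi_j'=w_j\sigma_je^{-(1-\sigma_j^2)x^2/2}$. Also $\psi_j(z)\le w_js(z)$ for $z\ge0$. Hence \eqref{eq:main} gives (i). Under the assumptions of (ii), the same argument applied to $-Z$ shows that $\sum_{j\ge2}w_js(Z_j)\ge-(1-w_1)s(z_\beta)$ with probability at least $1-\beta$. With probability at least $1-\beta$ we also have $w_1s(Z_1)\ge s(z_\alpha)+s(z_\beta)$. Adding these proves (ii). Part (iii) follows from Theorem~\ref{thm:main}(b) and Jensen's inequality.
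\end{proof}

With equal weights and fixed $\alpha,\beta$, the signal required in (ii) is $\sqrt{2\log m}+z_\beta+o(1)$. This agrees to within $o(1)$ with the corresponding value $z_{\alpha/m}+z_\beta$ for Bonferroni's test. Unlike Bonferroni's test, the erfi test pays nothing for multiplicity when the scores agree. For example, take $m=100$ and $\alpha=0.05$. One score of about $3.7$ among zeros suffices for rejection, against $3.29$ for Bonferroni and $164.5$ for the arithmetic mean. One hundred scores of $1.65$ also suffice.

When $\mu=0$, symmetry makes $2\bP(|M(Z)|)$ a valid $p$-value at every level. This yields confidence intervals for dependent studies. Let $\hat\eta_1,\dots,\hat\eta_m$ be jointly normal unbiased estimators of $\eta$, with known standard errors $\sigma_j>0$ and unknown correlations. Then
\[
\Big\{\eta:\ \Big|\sum_{j=1}^mw_j\,s\Big(\frac{\hat\eta_j-\eta}{\sigma_j}\Big)\Big|\le s(z_{\alpha/2})\Big\}
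\]
has coverage at least $1-\alpha$. It is always a nonempty compact interval, because the sum decreases continuously from $\infty$ to $-\infty$ as $\eta$ increases. The Half-Cauchy intervals of Liu, Meng and Pillai \cite{LMP} address the same problem. Their coverage under dependence is approximate, and they can be empty.

Theorem~\ref{thm:super} gives the opposite verdict on the uncorrected harmonic mean.

\begin{corollary}\label{cor:hmp}
For jointly Gaussian $p$-values and every $\alpha\in(0,1)$,
\begin{equation}\label{eq:hmp}
\PP\Big\{\Big(\sum_{j=1}^m\frac{w_j}{p_j}\Big)^{-1}\le\alpha\Big\}\ge\alpha .
\end{equation}
The inequality is strict if all $w_j>0$ and the $p_j$ come from one- or two-sided $z$-tests whose correlation matrix has rank at least two.
\end{corollary}

The theorems also apply to portfolios of losses joined by a Gaussian copula, with marginals that may differ from one loss to the next. The class $\cC$ contains the transforms $\psi=F^{-1}\circ\Phi$ of the normal law, of the logistic law, and of Student's $t_2$ law, which has infinite variance. The normal case is immediate. In the other two cases the density is proportional to $\{F(1-F)\}^b$, with $b=1$ and $b=3/2$, so $\varphi\psi'$ is proportional to $\varphi^2/(\Phi\bP)^b$. Computing the planar Gaussian measure of the outside of a square in polar coordinates gives
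\[
4\Phi(x)\bP(x)=\frac4\pi\int_0^{\pi/4}\exp(-x^2\sec^2t/2)\,dt .
\]
The average of $\sec^2$ over $[0,\pi/4]$ is $4/\pi$, and a decreasing weight can only lower it. Hence $-(\log\Phi\bP)'(x)\le4x/\pi$ for $x\ge0$, and $\varphi\psi'$ is nonincreasing there for every $0\le b\le\pi/2$. The class is also closed under passing to lighter tails in van Zwet's order \cite{vZ}, that is, under composing with an odd nondecreasing function that is concave on $[0,\infty)$.

For asymmetric losses, suppose that $F$ has a positive differentiable density $f$ on an interval, and put $\iota_F=\{(1-F)/f\}'$. Differentiating $(1-F)^{-\theta}$ twice shows that $F^{-1}(1-p)$ is a concave function of $p^{-\theta}$ when $\iota_F\le\theta$, and a convex one when $\iota_F\ge\theta$. A Pareto law with tail index $k$ has $\iota_F=1/k$, and a law with increasing hazard rate has $\iota_F\le0$. So the $99.5\%$ Value-at-Risk is subadditive for any number of losses, under any Gaussian copula, if each has an increasing hazard rate or is Pareto with $k\ge2$. For Pareto losses with $k\le1$ it is superadditive at every level.

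We now turn to earlier work. Liu and Xie \cite{LX} proved that the Cauchy combination statistic has an asymptotically Cauchy tail for fixed $m$ and $\Sigma$, and for growing $m$ under conditions on $\Sigma$. See \cite{GJW} for other heavy-tailed transforms and \cite{Liu} for second-order terms. Ota \cite{Ota} showed that at a fixed level the size of the one-sided Cauchy test can approach $1/2$ under equicorrelation. This agrees with Theorem~\ref{thm:main}(b), because $\cot\{\pi\bP(x)\}/s(x)\to\infty$, and our proof of (b) uses the same one-factor limit. Xu et al.\ \cite{XCDS} showed that two natural variants of the Pillai--Meng identity fail.

The closest nonasymptotic guarantees carry a correction factor. Under arbitrary dependence the harmonic mean needs a factor of order $\log m$ \cite{VW}. Under arbitrary Gaussian dependence, Wei \cite{Wei} bounds the size of the Simes test by $e\alpha$ for two-sided tests and by $2e\alpha$ for one-sided tests. Zhang \cite{Zhang} removes the two-sided factor for each fixed $m$ at sufficiently small levels. We know of no earlier infinite-mean transform whose average was shown to be valid, uncorrected, for all $m$ and $\Sigma$.

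Inequality \eqref{eq:sub} is classical for elliptical vectors \cite{EMS}. It is known for weighted sums of independent copies of a symmetric log-concave variable \cite{Proschan} or of a symmetric stable variable of index above one \cite{Ibragimov}. Sz\'ekely and Bakirov \cite{SB} proved it for $\xi_j=w_jX_j^2$, every $\Sigma$ and $\alpha\le0.21$. For general dependent heavy-tailed losses it has been studied as $\alpha\to0$ with the joint law held fixed \cite{Dan,CCLTY}.

The reverse inequality at all levels was proved by Chen, Embrechts and Wang \cite{CEW} for independent and certain negatively dependent Pareto variables of infinite mean. The class of convex transforms in Theorem~\ref{thm:super} comes from their work; see \cite{CLW,Mohammed} for later developments. Chen, Wang, Wang and Zhu \cite{CWWZ} proved \eqref{eq:hmp} under negative upper orthant dependence, for extremal mixture copulas and for a Clayton copula. Those classes contain no Gaussian copula with a correlation strictly between $0$ and $1$. A precursor that holds for all $\Sigma$ is implicit in the L\'evy identity of \cite{PM}: since $\sum_{i,j}w_iw_j\Sigma_{ij}/(X_iX_j)\le(\sum_jw_j/|X_j|)^2$, the sum $\sum_jw_j/|X_j|$ stochastically dominates $1/|N|$.

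Three limitations should be noted. The erfi test uses the signs of the scores, so it does not combine unsigned two-sided $p$-values. The convexity in Theorem~\ref{thm:super} is sufficient, and we do not claim that it is necessary. Finally, we bound $\alpha_\theta$ from both sides but do not determine it exactly.

\section{Proofs.}

Write $X_j=\ip{v_j}{G}$, where $G$ has the standard Gaussian law $\gamma$ on $\R^n$ and the $v_j$ are unit vectors. Let $W^{1,2}(\gamma)$ be the Gaussian Sobolev space, and put $\cE(f,g)=\int\ip{\nabla f}{\nabla g}\,d\gamma$. The one substantial result that we quote is the following form of the Gaussian isoperimetric inequality, due to Ehrhard \cite{Ehrhard}; see also \cite{CK}.

\begin{lemma}\label{lem:PS}
Let $f\in W^{1,2}(\gamma)$, and let $f^*:\R\to\R$ be the nondecreasing function for which $f^*(N)$ has the law of $f(G)$. Then $f^*$ is locally absolutely continuous, and $\int\{(f^*)'\}^2\varphi\,dx\le\cE(f,f)$.
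\end{lemma}

Theorems~\ref{thm:main} and \ref{thm:super} follow one plan. Given a set of known Gaussian measure, we find a way of averaging over it that controls \emph{all} one-dimensional projections simultaneously. Since averaging is linear, the correlations never enter.

\subsection{Symmetric marginals.}

Here the average is taken against the equilibrium charge of the pair $(A,-A)$. Bounding a capacity from below by symmetrization is a classical idea; see \cite{Mazya}. Let $\cH$ be the space of odd functions in $W^{1,2}(\gamma)$. They have mean zero, so by the Gaussian Poincar\'e inequality $\cH$ is a Hilbert space under $\cE$, and convergence in $\cH$ implies convergence in $L^2(\gamma)$. For $b>0$ let $s_b(x)=s(\max\{-b,\min(x,b)\})$.

\begin{lemma}\label{lem:cap}
Let $z>0$, and let $A\subset\R^n$ be a Borel set with $\gamma(A)\ge\bP(z)$. Suppose that $\mathcal K=\{f\in\cH:f\ge1\text{ a.e.\ on }A\}$ is nonempty. Then there is a linear functional $\Lambda$ on $\cH$ such that
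\begin{enumerate}
\item[\textup{(i)}] for every $c\in\R$, if $f\ge c$ a.e.\ on $A$, then $\Lambda f\ge c$;
\item[\textup{(ii)}] $\Lambda\{s_b(\ip v\cdot)\}\le s_b(z)$ for every unit vector $v$ and every $b>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $\mathcal K$ is closed and convex, so it has a unique element $h$ of least norm. Truncating $h$ to $[-1,1]$ keeps it in $\mathcal K$ and does not increase its norm. Hence $|h|\le1$, and almost everywhere $h=1$ on $A$ and $h=-1$ on $-A$. It follows that $h^*(z)=1$ and $h^*(-z)=-1$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:PS},
\begin{equation}\label{eq:cap}
4=\Big\{\int_{-z}^z(h^*)'\,dx\Big\}^2\le\cE(h,h)\int_{-z}^z\frac{dx}{\varphi(x)}=2s(z)\,\cE(h,h).
\end{equation}
Define $\Lambda f=\cE(h,f)/\cE(h,h)$.

If $f\in\cH$ is nonnegative on $A$, then $h+\epsilon f\in\mathcal K$ for all $\epsilon>0$, and minimality gives $\cE(h,f)\ge0$. Applying this to $f-ch$ proves (i).

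For (ii), let $f=s_b(\ip v\cdot)$, and let $Y$ be standard Gaussian on $v^\perp$. The function $h$ has a version that is absolutely continuous on almost every line parallel to $v$. Since $s'\varphi\equiv1$,
\[
\cE(h,f)=\E\int_{-b}^b\partial_vh(Y+rv)\,s'(r)\varphi(r)\,dr=\E\{h(Y+bv)-h(Y-bv)\}\le2 .
\]
Together with \eqref{eq:cap}, this gives $\Lambda f\le s(z)$. Applying (i) to $-f\ge-s(b)$ gives $\Lambda f\le s(b)$. The smaller of the two bounds is $s_b(z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(a)}]
Each $\psi_j$ is continuous on $(0,\infty)$, so $q_\alpha(\xi_j)=\psi_j(z_\alpha)$ for $\alpha<1/2$. It therefore suffices to prove \eqref{eq:main}. The case $z=0$ holds by symmetry. Fix $z>0$, and put $S(x)=\sum_j\psi_j(\ip{v_j}x)$ and $\Psi=\sum_j\psi_j(z)\ge0$.

Suppose first that each $\psi_j$ is a finite nonnegative combination of functions $s_b$, so that $S\in\cH$. Let $t>\Psi$ and $A=\{S\ge t\}$. If $\gamma(A)\ge\bP(z)$, then Lemma~\ref{lem:cap} applies, because $S/t\in\mathcal K$. It gives $t\le\Lambda S\le\Psi$, a contradiction. Thus $\gamma(S\ge t)<\bP(z)$, and letting $t\downarrow\Psi$ proves \eqref{eq:main}.

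In general, interpolate $\psi_j\circ s^{-1}$ linearly between nodes $0<y_1<\dots<y_k$ that include $s(z)$, and continue it as a constant after $y_k$. By concavity and monotonicity the interpolant equals $\sum_ic_i\min(y,y_i)$ with $c_i\ge0$. Composing its odd extension with $s$ gives a function of the type just treated, with the same value as $\psi_j$ at $z$. As the nodes fill $[0,\infty)$, these functions converge pointwise to $\psi_j$. Fatou's lemma completes the proof.
\end{proof}

For the converse we use the Ornstein--Uhlenbeck semigroup and its generator,
\[
P_\tau\psi(x)=\E\,\psi\big(e^{-\tau}x+\sqrt{1-e^{-2\tau}}\,N\big),\qquad L\psi=\psi''-x\psi'=(\varphi\psi')'/\varphi .
\]

\begin{lemma}\label{lem:factor}
Let $\psi$ be nondecreasing with $|\psi(x)|\varphi(x)=O(1+|x|)$, and let $z\in\R$. If
\begin{equation}\label{eq:avg}
\PP\Big\{\frac1m\sum_{j=1}^m\psi(X_j)>\psi(z)\Big\}\le\bP(z)\qquad\text{for all $m$ and $\Sigma$},
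\end{equation}
then $P_\tau\psi(z)\le\psi(z)$ for all $\tau>0$.
\end{lemma}

\begin{proof}
Since $1-e^{-2\tau}<1$, the growth bound makes $P_\tau|\psi|$ locally bounded and $P_\tau\psi$ continuous. The latter is also nondecreasing. Take $X_j=e^{-\tau}N_0+\sqrt{1-e^{-2\tau}}\,N_j$, with $N_0,N_1,\dots$ independent standard normals. By the strong law applied conditionally on $N_0$, the average in \eqref{eq:avg} converges almost surely to $P_\tau\psi(N_0)$. Fatou's lemma gives $\PP\{P_\tau\psi(N_0)>\psi(z)\}\le\bP(z)$. If $P_\tau\psi(z)>\psi(z)$, this event would contain $\{N_0>z-\epsilon\}$ for some $\epsilon>0$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(b)}]
Since $q_\alpha\{\psi(N)\}\le\psi(z_\alpha)$, the hypothesis implies \eqref{eq:avg} for all $z>0$.

We first check the growth bound. Take $\Sigma=I$ and $z=1$. L\'evy's inequality for independent symmetric variables gives
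\[
\PP\Big\{\max_{j\le m}|\xi_j|>m\psi(1)\Big\}\le2\,\PP\Big\{\Big|\sum_{j\le m}\xi_j\Big|>m\psi(1)\Big\}\le4\bP(1)<1 .
\]
Hence $\PP\{|\xi_1|>m\psi(1)\}\le C/m$ for all $m$, with $C$ an absolute constant. By monotonicity, $\psi(x)\le m\psi(1)$ whenever $\bP(x)>C/m$. Therefore $|\psi(x)|=O\{1/\bP(|x|)\}$, and so $|\psi(x)|\varphi(x)=O(1+|x|)$.

Lemma~\ref{lem:factor} now gives $P_\tau\psi\le\psi$ on $(0,\infty)$. Let $\zeta\ge0$ be smooth with compact support in $(0,\infty)$, and put $\eta=\zeta\circ s$. By the symmetry of $P_\tau$,
\[
0\ge\int\frac{P_\tau\psi-\psi}{\tau}\,\eta\,\varphi\,dx=\int\psi\,\Big(\frac1\tau\int_0^\tau P_uL\eta\,du\Big)\varphi\,dx .
\]
The function $L\eta$ is continuous with compact support. So the factor in parentheses tends to $L\eta$ as $\tau\downarrow0$, and it is $O(e^{-x^2})$ uniformly for small $\tau$. Dominated convergence and the substitution $y=s(x)$ yield
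\[
0\ge\int\psi\,(\varphi\eta')'\,dx=\int\psi\{s^{-1}(y)\}\,\zeta''(y)\,dy .
\]
Thus $\psi\circ s^{-1}$ agrees almost everywhere on $(0,\infty)$ with a concave function. Being monotone, it agrees with that continuous function everywhere on $(0,\infty)$. Since $\psi(0)=0\le\psi(0+)$, it is concave on $[0,\infty)$.
\end{proof}

\subsection{Infinite-mean Pareto marginals.}

Here the average is obtained by moving the Gaussian mass outside a set to the nearest point of the set. For a nonempty closed $K\subset\R^n$, let $\Pi x$ be a point of $K$ nearest to $x$, chosen measurably. Adding $|x-\Pi x|^2\le|x-\Pi x'|^2$ to the same inequality with $x$ and $x'$ exchanged gives
\begin{equation}\label{eq:mono}
\ip{x-x'}{\Pi x-\Pi x'}\ge0 .
\end{equation}

As functions of $G$, jointly Gaussian $p$-values have the form $p(x)=\bar F(\ip vx)$ with $\bar F=\bP$, or $p(x)=\bar F(|Qx|)$. In the second case $Q$ is an orthogonal projection of rank $k$, and $\bar F$ is the survival function of the chi law with $k$ degrees of freedom, equal to $1$ on $(-\infty,0]$.

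\begin{lemma}\label{lem:proj}
If $p$ has either form and is bounded away from zero on $K$, then
\[
\E\Big\{\frac{\one_{\{G\notin K\}}}{p(\Pi G)}\Big\}\ge1 .
\]
\end{lemma}

\begin{proof}
Write $G=Y+R\omega$, where $(R,\omega)=(\ip vG,v)$ in the first case and $(R,\omega)=(|QG|,QG/|QG|)$ in the second. In both cases $\omega$ is a unit vector orthogonal to $Y$, and $R$ is independent of $(Y,\omega)$ with survival function $\bar F$. Moreover,
\begin{equation}\label{eq:pbound}
p(x)\le\bar F(\ip x\omega)\qquad\text{for all }x\in\R^n .
\end{equation}
Condition on $(Y,\omega)$. For $r\in\R$ put $x_r=Y+r\omega$ and $T(r)=\ip{\Pi x_r}\omega$. The function $T$ is nondecreasing by \eqref{eq:mono}. It is bounded above by \eqref{eq:pbound} and the assumption on $K$. Let
\[
r_0=\sup\{r:T(r)\ge r\}\in[-\infty,\infty),
\]
and set $\bar F(-\infty)=1$. For $r>r_0$ we have $r_0\le T(r)<r$, the first inequality by monotonicity. The second inequality shows that $\Pi x_r\ne x_r$, so $x_r\notin K$. The first, with \eqref{eq:pbound}, shows that $p(\Pi x_r)\le\bar F(r_0)$. Hence
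\begin{equation}\label{eq:ray}
\frac{\one_{\{G\notin K\}}}{p(\Pi G)}\ge\frac{\one_{\{R>r_0\}}}{\bar F(r_0)},
\end{equation}
and the right side has conditional mean one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:super}]
Put $S(x)=\sum_j\kappa_j\{1/p_j(x)\}$ and $t=q_\alpha\{S(G)\}$. The $\kappa_j$ are continuous, so $q_\alpha(\xi_j)=\kappa_j(1/\alpha)$. Fix $\beta\in(\alpha,1)$. Since $\gamma(S\le t)\ge1-\alpha$, there is a compact set $K\subset\{S\le t\}$ with $0<\gamma(K^c)\le\beta$. Let $\nu$ be the conditional law of $\Pi G$ given $G\notin K$. It is supported on $K$, and Lemma~\ref{lem:proj} gives $\int p_j^{-1}d\nu\ge1/\beta$ for every $j$. By Jensen's inequality,
\[
t\ge\int S\,d\nu\ge\sum_j\kappa_j\Big(\int p_j^{-1}d\nu\Big)\ge\sum_j\kappa_j(1/\beta).
\]
Now let $\beta\downarrow\alpha$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hmp}]
Let $H=\sum_jw_j/p_j$. Theorem~\ref{thm:super} gives $\PP(H>t)>\alpha$ for all $t<1/\alpha$, and \eqref{eq:hmp} follows.

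For strictness, take $n$ to be the rank of $\Sigma$, so that the $v_j$ span $\R^n$. Suppose that equality holds in \eqref{eq:hmp}. Since $1/\bP$ is increasing and convex, $K=\{H\le1/\alpha\}$ is closed and convex. It has positive measure and is not all of $\R^n$, and $p_j\ge\alpha w_j$ on $K$. By Lemma~\ref{lem:proj},
\[
1\le\E\{\one_{\{G\notin K\}}H(\Pi G)\}\le\gamma(K^c)/\alpha\le1 .
\]
So \eqref{eq:ray} is almost surely an equality for each $j$. This means that $G\notin K$ exactly when $R>r_0$, and that $p_j(\Pi G)=\bar F(r_0)$ on this event.

Because $K$ is convex, \eqref{eq:mono} improves to $|\Pi x-\Pi x'|^2\le\ip{x-x'}{\Pi x-\Pi x'}$. In particular, $\Pi$ is Lipschitz and $T$ is continuous. Now $p_j(\Pi x_r)$ equals $\bP\{T(r)\}$ or $2\bP\{|T(r)|\}$. Thus $T(r)$ is constant for $r>r_0$ in the support of $R$, and by the improved inequality so is $\Pi x_r$. Since $\omega=\pm v_j$, we obtain $\partial_{v_j}\Pi=0$ almost everywhere on $K^c$, for every $j$. So $\Pi$ is locally constant on the open set $K^c$, and $\partial K=\Pi(K^c)$ is countable. But $\partial K$ disconnects $\R^n$, which no countable set can do when $n\ge2$.
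\end{proof}

\subsection{Finite-mean Pareto marginals.}

Without symmetry there is no set $-A$ to compare with. We use instead Talenti's method of comparing level sets \cite{Talenti}, in its Gaussian form \cite{BBMP}. It bounds the \emph{slope} of the quantile function of the sum. We combine this with the subadditivity of tail means to bound the quantile itself. Define
\[
\theta_*(p)=\frac{2pz_p}{\varphi(z_p)}-1,\qquad0<p<1 .
\]
Mills' inequality $(1+x^2)\bP(x)>x\varphi(x)$ says that $x\bP(x)/\varphi(x)$ has a positive derivative. So $\theta_*$ is strictly decreasing. The usual expansion of Mills' ratio gives
\begin{equation}\label{eq:mills}
1-\theta_*(p)\sim\frac2{z_p^2}\sim\frac1{\log(1/p)}\qquad(p\downarrow0).
\end{equation}

\begin{lemma}\label{lem:ode}
Let $\theta\in(0,1)$ and $0<\alpha<\beta<\delta<1$. Suppose that
\begin{equation}\label{eq:crit}
\theta_*(\delta)\ge\theta\qquad\text{and}\qquad\theta(\delta-\beta)\int_\alpha^\beta\frac{\theta_*(p)-\theta}{p^2}\,dp\ge1 .
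\end{equation}
Then $\PP\{\sum_jw_j\bP(X_j)^{-\theta}>\alpha^{-\theta}\}\le\alpha$ for all $m$, $w$ and $\Sigma$.
\end{lemma}

\begin{proof}
We may assume that all $w_j>0$. Put $\psi=\bP^{-\theta}$ and $\ell=-L\psi$, and let $\lambda=\varphi/\bP$ be the normal hazard rate, which is increasing. From $\psi'=\theta\lambda\psi$ and $\lambda'=\lambda(\lambda-x)$ we find
\begin{equation}\label{eq:r}
\ell=k\psi,\qquad k(x)=\theta\lambda(x)^2\,[\theta_*\{\bP(x)\}-\theta].
\end{equation}
Thus $k$ is negative up to a point not exceeding $z_\delta$, and is nonnegative and increasing from that point on. Also $\ell\varphi=-(\psi'\varphi)'$ is integrable, and $\psi'\varphi$ vanishes at $\pm\infty$. In particular, $\E\ell(N)=0$.

The function $S(x)=\sum_jw_j\psi(\ip{v_j}x)$ is real analytic and nonconstant. So the law of $S(G)$ has no atoms, and its support is an interval. Therefore $g(u)=q_{\bP(u)}\{S(G)\}$ is continuous and strictly increasing, and the event $A_u=\{S(G)>g(u)\}$ has probability $\bP(u)$. Put $\Delta=g-\psi$. We must show that $\Delta(z_\alpha)\le0$.

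\emph{Step 1: the slope of $g$.} Let $J(u)=\sum_jw_j\E\{\ell(X_j)\one_{A_u}\}$, which is continuous in $u$. For $a<b$, let $U$ be $S$ truncated to $[g(a),g(b)]$. On $\{S\le g(b)\}$ every $\ip{v_j}x$ is bounded above, so $\nabla S$ is bounded there. Hence $U$ is bounded and Lipschitz, and $U^*$ is $g$ truncated to the same interval. By Lemma~\ref{lem:PS}, $g$ is absolutely continuous on $[a,b]$, and
\begin{align*}
\int_a^b(g')^2\varphi\,du\le\cE(U,U)&=\sum_jw_j\E\{\psi'(X_j)\,\partial_{v_j}U(G)\}\\
&=\sum_jw_j\E\{\ell(X_j)U(G)\}=\int_a^bJg'\,du .
\end{align*}
The second equality is integration by parts along lines parallel to $v_j$. The third uses $U(G)=g(a)+\int_a^b\one_{A_u}g'(u)\,du$ and $\E\ell(N)=0$. As $a$ and $b$ are arbitrary, $(g')^2\varphi\le Jg'$ almost everywhere. The set $\{g'>0\}$ has positive measure in every interval, so $J\ge0$ by continuity. Consequently
\begin{equation}\label{eq:slope}
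g'\varphi\le J\qquad\text{almost everywhere.}
\end{equation}

\emph{Step 2: the deficit in the tail mean.} Let $B_j=\one_{\{X_j>u\}}-\one_{A_u}$. This variable has mean zero. It is nonnegative when $X_j>u$ and nonpositive otherwise. Therefore
\[
D(u):=\int_u^\infty(\psi-g)\varphi\,dx=\sum_jw_j\E\{\psi(X_j)B_j\}=\sum_jw_j\E[\{\psi(X_j)-\psi(u)\}B_j]\ge0 .
\]
For $u\ge z_\delta$, the function $\ell(x)-k(u)\psi(x)=\{k(x)-k(u)\}\psi(x)$ has the sign of $x-u$. Hence
\[
\psi'(u)\varphi(u)-J(u)=\sum_jw_j\E\{\ell(X_j)B_j\}\ge k(u)D(u).
\]
With \eqref{eq:slope}, we obtain almost everywhere on $[z_\delta,\infty)$
\begin{equation}\label{eq:system}
\Delta'\le-kD/\varphi\le0,\qquad D'=\Delta\varphi .
\end{equation}

\emph{Step 3: conclusion.} Suppose that $\Delta(z_\alpha)>0$. By \eqref{eq:system}, $\Delta$ is positive and nonincreasing on $[z_\delta,z_\alpha]$. For $u\in[z_\beta,z_\alpha]$ it follows that
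\[
D(u)\ge D(z_\delta)+\int_{z_\delta}^{z_\beta}\Delta\varphi\,dx\ge(\delta-\beta)\Delta(z_\beta).
\]
Using \eqref{eq:system} again, and then \eqref{eq:r} with $p=\bP(u)$, we get
\begin{align*}
\Delta(z_\beta)>\Delta(z_\beta)-\Delta(z_\alpha)&\ge(\delta-\beta)\Delta(z_\beta)\int_{z_\beta}^{z_\alpha}\frac k\varphi\,du\\
&=\Delta(z_\beta)\,\theta(\delta-\beta)\int_\alpha^\beta\frac{\theta_*(p)-\theta}{p^2}\,dp .
\end{align*}
This contradicts \eqref{eq:crit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pareto}]
Put $y_0=\alpha^{-\theta}$, so that $q_\alpha(\xi_j)=\kappa_j(y_0)$. By concavity there are $c_j\ge0$ with
\begin{equation}\label{eq:tangent}
\kappa_j(y)\le\kappa_j(y_0)+c_j(y-y_0)\qquad\text{for all }y>1 .
\end{equation}
The event $\{\sum_j\xi_j>\sum_j\kappa_j(y_0)\}$ is thus contained in $\{\sum_jc_j\bP(X_j)^{-\theta}>y_0\sum_jc_j\}$. By Lemma~\ref{lem:ode}, \eqref{eq:sub} holds whenever \eqref{eq:crit} does.

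Fix $\epsilon\in(0,1)$. Choose $\delta$ with $\theta_*(\delta)=\theta+\epsilon(1-\theta)$, and let $\beta=\delta/2$. Then \eqref{eq:crit} holds as soon as
\[
\frac1\alpha\ge\frac2\delta\Big\{1+\frac1{\epsilon\theta(1-\theta)}\Big\}.
\]
So $\alpha_\theta>0$. As $\theta\uparrow1$, \eqref{eq:mills} gives $\log(1/\delta)\sim1/\{(1-\epsilon)(1-\theta)\}$. Since $\epsilon$ is arbitrary, $\limsup(1-\theta)\log(1/\alpha_\theta)\le1$.

In the other direction, let $\alpha<\alpha_\theta$. Lemma~\ref{lem:factor} applies to $\psi=\bP^{-\theta}$ and gives $P_\tau\psi(z_\alpha)\le\psi(z_\alpha)$. Differentiating at $\tau=0$ gives $L\psi(z_\alpha)\le0$, which by \eqref{eq:r} means $\theta_*(\alpha)\ge\theta$. Hence $\theta_*(\alpha_\theta)\ge\theta$. So $\alpha_\theta\to0$ as $\theta\uparrow1$, and \eqref{eq:mills} gives $\liminf(1-\theta)\log(1/\alpha_\theta)\ge1$.

Finally, take $\theta=1/2$, $\delta=0.08$ and $\beta=0.02$. Normal tables give $\theta_*(0.08)>0.51$, $\theta_*(0.02)>0.69$ and $\theta_*(0.01)>0.74$. For $\alpha\le0.005$, the left side of the second condition in \eqref{eq:crit} is therefore at least
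\[
0.03\,(0.19\times50+0.24\times100)=1.005 .\qedhere
\]
\end{proof}

\begin{remark}
Concavity was used only through \eqref{eq:tangent}, so a condition on the tail alone suffices for small $\alpha$. Suppose that $\iota_F\le\theta'$ near the right endpoint of $F$, for some $\theta'\in(0,1)$. Take $\theta\in(\theta',1)$ and $\kappa(y)=F^{-1}(1-y^{-1/\theta})$. Then $\kappa$ is strictly increasing, concave on some $[y_1,\infty)$, and $O(y^{\theta'/\theta})$ at infinity, so $\kappa'\to0$. Its tangent at $y_0>y_1$ lies above $\kappa$ on $[y_1,\infty)$. On $(1,y_1]$ the tangent is at least $\kappa(2y_1)-2y_1\kappa'(y_0)$, which exceeds $\kappa(y_1)$ for large $y_0$. Hence \eqref{eq:sub} holds for $\xi_j=w_jF^{-1}\{\Phi(X_j)\}$ at all levels below a threshold that depends only on $F$. This covers every lognormal, gamma and Weibull law, and every Student law with finite mean.
\end{remark}

\end{document}
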